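# Exact Trimer Energy of Non-relativistic Fermions with Coexistent $s$- and $p$-wave Interactions in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional few-body systems with unequal contact couplings lie beyond the Bethe ansatz, and their energies are normally found numerically. We consider equal-mass two-component fermions with an $s$-wave attraction between opposite spins and a $p$-wave attraction between like spins. Li and Nguyen recently extracted universal few-body energies for this system from lattice data. We solve the three-body problem exactly. For every ratio $\eta$ of the two dimer energies, apart from isolated values fixed by continuity, the trimer energy is determined by one explicit equation built from elliptic integrals and a single quadrature. For arbitrary particle numbers, we also prove that the continuum energy ratios exist, depend only on $\eta$, and take McGuire's values at $\eta=1$.

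## I. Introduction

Feshbach resonances and tight confinement allow the interactions in one-dimensional Fermi gases to be tuned over a wide range [1,2]. When all pairs interact with the same contact strength, the bound states are known exactly [3,4]. The Bose–Fermi mapping carries these results over to fermions with $p$-wave interactions [5,6].

Much less is known when $s$- and $p$-wave interactions of different strengths coexist. In-medium clusters have been studied variationally at finite cutoff [7]. In vacuum, Li and Nguyen [8] diagonalized a lattice model for the $2\!\uparrow+1\!\downarrow$ trimer and the $3\!\uparrow+1\!\downarrow$ tetramer. They found numerically that the ratios $\mathcal R^{(3)}$ and $\mathcal R^{(4)}$ of these energies to the deeper dimer energy depend only on $\eta=E^{(\uparrow\uparrow)}/E^{(\uparrow\downarrow)}$. They also conjectured that $E^{(N\uparrow+1\downarrow)}=E^{((N+1)\uparrow)}$ at $\eta=1$.

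The trimer is dual to two bosons and an impurity. Its energy is known exactly at two points: $\eta=1$, by McGuire [3], and $\eta=0$, through a transcendental equation of Gaudin and Derrida [9]. Other coupling ratios have been treated numerically or asymptotically [10–12]. The Sommerfeld–Malyuzhinets transform [13] solves the related problem of impenetrable particles [14]. For arbitrary couplings it leads to matrix difference equations, formulated in general by McGuire and Hurst [15] and treated near the integrable point by Lamacraft [16]. To our knowledge, no explicit equation for the trimer energy at general $\eta$ has been obtained.

In this work we derive such an equation, Eq. (21), and prove that it is both necessary and sufficient. The transform, and the idea of diagonalizing difference equations on a Riemann surface, come from earlier work [13,15,17,18]. The new step is to find two conserved quantities of the difference equation, which reduce it to a scalar problem on an explicit elliptic curve.

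Section II introduces the model and its continuum limit. Section III treats arbitrary particle numbers and proves the conjecture of Ref. [8]. Section IV solves the trimer and compares the result with lattice data. Section V concludes, and three appendices complete the proofs.

## II. Lattice Model

We use the Hamiltonian of Ref. [8] on an infinite chain of spacing $\ell$, with $\hbar=1$:

$$
H=\epsilon\sum_{\sigma,x}\big(2n_{\sigma,x}-\psi^\dagger_{\sigma,x}\psi_{\sigma,x+1}-\psi^\dagger_{\sigma,x+1}\psi_{\sigma,x}\big)+\epsilon U\sum_xn_{\uparrow,x}n_{\downarrow,x}+\epsilon V\sum_{\sigma,x}n_{\sigma,x}n_{\sigma,x+1}.\tag{1}
$$

Write the dimer energies as $E^{(\uparrow\downarrow)}=-s^2/m$ and $E^{(\uparrow\uparrow)}=-p^2/m$ with $s,p>0$, so that $\eta=p^2/s^2$. As $\ell\to0$, the two-body tuning of Ref. [8] gives

$$
2m\ell^2\epsilon\to1,\qquad U/\ell\to-4s,\qquad (V+2)/\ell\to-2p.\tag{2}
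$$

Appendix A shows that, for any $N_\uparrow$ and $N_\downarrow$, the lattice ground-state energy converges to that of

$$
mH_B=-\frac12\sum_i\partial_i^2-2p\sum_{\text{like pairs}}\delta(x_i-x_j)-2s\sum_{\text{unlike pairs}}\delta(x_i-x_j),\tag{3}
$$

acting on functions symmetric within each species. This is the Bose mixture expected from the continuum mapping [5,6]. Rescaling lengths shows that $mE/s^2$ depends only on $\eta$.

## III. Few-body results in the continuum limit

### A. Arbitrary particle number

Let $M=N_\uparrow+N_\downarrow$. At $s=p$, Eq. (3) is symmetric in all particles. Its ground state without any symmetry restriction is McGuire's positive, totally symmetric state [3], which is allowed for every $N_\uparrow,N_\downarrow$. Therefore

$$
\frac{E^{(N_\uparrow\uparrow+N_\downarrow\downarrow)}}{E^{(\uparrow\uparrow)}}=\frac{M(M^2-1)}6\qquad(\eta=1).\tag{4}
$$

The case $N_\downarrow=1$ is the conjecture of Ref. [8].

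For $s\ne p$, let $\bar\gamma$ be the average of the couplings $s,p$ over all pairs. Using McGuire's state for $\bar\gamma$ as a trial function gives

$$
m|E|\ge\tfrac16M(M^2-1)\,\bar\gamma^2.\tag{5}
$$

By the Hellmann–Feynman theorem, this is an equality to first order in $p-s$.

For $N_\downarrow=1$, the trial function $\exp(-s\sum_j|x_j-x_\downarrow|)$ gives $m|E|\ge N_\uparrow s^2$. Hence $\mathcal R^{(4)}\ge3$ for all $0<\eta\le1$, which corrects the limit $\mathcal R^{(4)}\to1$ stated in Ref. [8]. That value belongs to $V=0$, whereas $\eta\to0$ is the resonance $V\to-2$. Similarly, $\mathcal R^{(3)}$ tends to the Gaudin–Derrida value $2.0877$ [9,10].

### B. Existence and uniqueness of the trimer

Write $E^{(\uparrow\uparrow\downarrow)}=-\kappa^2/m$, so that $\mathcal R^{(3)}=\kappa^2/\max(s,p)^2$. Then

$$
\kappa\ge\tfrac23(2s+p),\qquad\kappa>p.\tag{6}
$$

The first inequality is Eq. (5). The second follows from a trial function consisting of an $\uparrow\uparrow$ dimer and a slowly decaying spectator. The ground state therefore lies below the atom–dimer threshold. It is positive, nondegenerate and even, and $\kappa$ is real analytic in $s,p$ [19].

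There is no second state below threshold, as noted in Ref. [10]. Raising both couplings to $\max(s,p)$ lowers the Hamiltonian without moving the threshold, and three particles with equal couplings have exactly one bound state [3,4].

## IV. Three-body system with coexistent $s$- and $p$-wave interactions

### A. Functional equations

Order the positions as $x_1<x_2<x_3$ and set $x_2-x_1=r\sin\varphi$ and $x_3-x_2=r\sin(\pi/3-\varphi)$. Let $\Psi_j$ be the wave function when the $\downarrow$ particle is $j$th from the left. The vector $\Psi=(\Psi_1,\Psi_2,\Psi_3)$ obeys $\nabla^2\Psi=\kappa^2\Psi$ for $0<\varphi<\pi/3$. With $\partial_n=r^{-1}\partial_\varphi$, the contact conditions at $\varphi=0$ are

$$
\Psi_1=\Psi_2,\qquad(\partial_n+s)(\Psi_1+\Psi_2)=0,\qquad(\partial_n+p)\Psi_3=0.\tag{7}
$$

Even parity means $\Psi(r,\pi/3-\varphi)=P\Psi(r,\varphi)$, where $P$ exchanges components 1 and 3.

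Dividing the wave function by the product of the three dimer functions removes the delta functions and leaves an elliptic equation with bounded coefficients. Thus $\Psi$ and $\nabla\Psi$ are continuous up to the walls. Both decay exponentially, since the energy is below threshold. Define

$$
F(\theta)=\int_0^\infty dr\,e^{-\kappa r\cos(\theta-\varphi)}\big[\partial_n\Psi+\kappa\sin(\theta-\varphi)\,\Psi\big].\tag{8}
$$

By Green's identity, this does not depend on the ray $\varphi$ as long as $|\mathrm{Re}\,\theta-\varphi|\le\pi/2$. Hence $F$ is holomorphic for $-\pi/2\le\mathrm{Re}\,\theta\le5\pi/6$. One integration by parts shows that $F$ is bounded there. It also gives $F\to\pm i\psi_0(1,1,1)$ as $u\equiv\mathrm{Im}\,\theta\to\pm\infty$, where $\psi_0>0$ is the wave function at $r=0$.

We abbreviate

$$
a=\kappa\sin(\tfrac\pi3-\theta),\qquad b=\kappa\sin\theta,\qquad c=a+b=\kappa\sin(\tfrac\pi3+\theta).
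$$

Equation (7) and parity become

$$
F(-\theta)=-R(b)F(\theta),\qquad F(\tfrac\pi3-\theta)=-PF(\theta),\qquad
R(x)=\begin{pmatrix}\frac s{x-s}&\frac x{x-s}&0\\[2pt]\frac x{x-s}&\frac s{x-s}&0\\[2pt]0&0&\frac{x+p}{x-p}\end{pmatrix}.\tag{9}
$$

Here $R^T=R$ and $R(x)R(-x)=1$. The two relations continue $F$ meromorphically through

$$
F(\theta+\tfrac\pi3)=PR(b)F(\theta),\qquad F(\theta+\pi)=XF(\theta),\qquad X=PR(a)PR(c)PR(b).\tag{10}
$$

### B. Two conserved quantities

Let $v(\theta)=(a+p,\,-c-s-p,\,b+p)$. Dot products below carry no complex conjugation. Direct multiplication gives

$$
\begin{aligned}
&R(b)\,v(-\theta)=-v(\theta),\qquad v(\tfrac\pi3-\theta)=Pv(\theta),\\
&R(b)X(-\theta)R(b)=PX(\tfrac\pi3-\theta)P=X(\theta)^T.
\end{aligned}\tag{11}
$$

It follows that $v\cdot F$ changes sign under $\theta\to\theta+\pi/3$. It is therefore entire, with Fourier modes $e^{3in\theta}$ for odd $n$. Since it grows at most as $e^{|u|}$, it vanishes.

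Next, $F(\theta)\cdot F(\theta+\pi)$ has period $\pi/3$, because $R(b)^TR(-b)=1$. It is holomorphic and bounded for $-\pi/2\le\mathrm{Re}\,\theta\le-\pi/6$, so it is constant. We have found

$$
v\cdot F=0,\qquad F\cdot XF=-3\psi_0^2\equiv I\ne0.\tag{12}
$$

By Eq. (11), both reflections in Eq. (9) preserve the planes $v^\perp$ and the quadratic form $F\cdot XF$. They therefore preserve the null lines of this form, which will diagonalize the problem.

### C. Reduction to an elliptic curve

Define

$$
\begin{aligned}
&K=\tfrac34\kappa^2,\qquad w=abc=\tfrac14\kappa^3\sin3\theta,\qquad W=w^2,\qquad W_0=\kappa^6/16,\\
&w_\gamma=\gamma(\gamma^2-K)\quad(\gamma=s,p),\qquad\Delta=2K-2p^2-(s+p)^2,\\
&Q(W)=(W-w_s^2)(W-w_p^2)-s^2(p-s)^2\Delta\,W.
\end{aligned}\tag{13}
$$

Let $\Pi=\prod_{x=a,b,c}(x-s)(x-p)$. The matrix $S=\Pi(X+X^T)/2$ is entire in $\theta$. Appendix B shows that the operator $JF=v\times SF$ has eigenvalues $\pm y$ on $v^\perp$, where

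$$
y^2=-\Delta\,Q(W).\tag{14}
$$

Its eigenvectors are the null vectors of $S$ in $v^\perp$. We write $f(\theta,y)$ for the eigenvector with eigenvalue $y$, normalized by $f_2=1$.

We also need two vectors in $v^\perp$,

$$
e=(b+p,\,0,\,-a-p),\qquad\tilde e=\Big(s,\,-b,\,-\frac{(b+s)(c+p)}{b+p}\Big).
$$

They define polynomials $g$ and $h$ through $e\cdot Se=(a+p)(b+p)\,g$ and $e\cdot S\tilde e=h$. Explicitly,

$$
\begin{aligned}
g={}&(c-p)\big[ca(a^2-p^2)(b-s)+cb(b^2-p^2)(a-s)-s(a+p)(b+p)(a-s)(b-s)\big]\\
&-s(a-p)(b-p)\big[ab(c-p)+s(c+p)(c-s)\big],\\[4pt]
h={}&(b^2-s^2)(a+p)(c+p)\big[ac(a-p)(c-p)+s(a-p)(b-p)(c-s)\\
&\qquad-s(a-s)(b+p)(c-p)\big]+s(p-s)\Delta\,bw.
\end{aligned}\tag{15}
$$

Since $a+b=c$ and $ab=c^2-K$, the function $g$ is a sextic polynomial in $c$.

Let $W_\pm$ be the roots of $Q$. We call $\kappa$ *regular* if $g\ne0$ at $\theta=0$ and the six numbers $0,W_0,w_s^2,w_p^2,W_+,W_-$ are distinct. Until the end of Sec. IV D, we assume that $\kappa$ is regular and satisfies Eq. (6). Then $(p-s)\Delta\ne0$, and $Q>0$ for $W\le0$ (Appendix B).

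Consider the strip $0<\mathrm{Re}\,\theta<\pi/3$, on whose closure $a+p$ and $b+p$ do not vanish. If $g$ has a zero on an edge, we indent the edges slightly, preserving the two reflections. Nothing else then changes.

The map $\theta\mapsto W$ covers the plane cut along $W\le0$ twice. After identifying $(\theta,y)$ with $(\pi/3-\theta,-y)$, the pairs $(\theta,y)$ therefore form the elliptic curve

$$
Y^2=\Delta\,(W-W_0)\,Q(W),\qquad Y=\tfrac14\kappa^3\,y\cos3\theta,\tag{16}
$$

cut along the two arcs above $W\le0$. Its uniformizing coordinate is the elliptic integral

$$
z(\theta,y)=\int_\infty^{(W,Y)}\frac{dW}{6Y},\qquad dz=\frac{w\,d\theta}y,\tag{17}
$$

defined modulo the period lattice $\Lambda$.

Now introduce the scalar $\Phi(\theta,y)=yF_2+e\cdot SF$. It is the second component of $(y+J)F$, so

$$
(y+J)F=\Phi f,\qquad F=\frac{(\Phi f)(\theta,y)-(\Phi f)(\theta,-y)}{2y}.\tag{18}
$$

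Parity gives $\Phi(\pi/3-\theta,-y)=\Phi(\theta,y)$. Thus $\Phi$ is a holomorphic function on the cut curve. We next find its jump and its zeros.

*The jump.* The matrix $-R(b)$ maps null lines at $\theta$ to null lines at $-\theta$. It is the identity at $\theta=0$, so it preserves the sign of $y$. On the imaginary axis, therefore,

$$
\Phi(-\theta,y)=j(\theta,y)\,\Phi(\theta,y),\qquad j=\frac{s+bf_1}{s-b},\qquad\frac{j(\theta,y)}{j(\theta,-y)}=\frac{h+by}{h-by}.\tag{19}
$$

The last identity follows by applying Eq. (18) to $\tilde e$ and using $b\tilde e_1+s\tilde e_2=0$.

The function $j$ is finite on the axis and equals 1 at $\theta=0$. It is nonzero because $j(\theta,y)j(-\theta,y)=1$. As $|u|\to\infty$, we have $X\to1$, while $v/c$ tends to a vector of zero square. Both null lines tend to that vector. Since $f$ and $j$ are algebraic in $e^{i\theta}$, they approach their finite nonzero limits exponentially fast.

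*The zeros.* Appendix B gives

$$
\Phi(\theta,y)\,\Phi(\theta,-y)=(a+p)(b+p)\,g\,\Pi\,I.\tag{20}
$$

We only have to decide on which sheet each zero lies.

1. Let $\alpha_\gamma=\arcsin(\gamma/\kappa)$ for $\gamma=s,p$, and let $\theta_\gamma\in(0,\pi/3)$ be $\alpha_\gamma$ reduced modulo $\pi/3$. The zeros of $\Pi$ in the strip are $\theta_\gamma$ and $\pi/3-\theta_\gamma$, and they are simple. Since $F$ is regular at $\alpha_\gamma+\pi/3$, we have $(\Pi X)F=0$ at $\theta_\gamma$. By Eqs. (18) and (B3), $\Phi$ vanishes at $\theta=\theta_\gamma$, $y=s(p-s)\Delta w$.

2. At a zero of $g$, the vector $e$ is null, so $Je=ye$ for one sign of $y$. On that sheet $f$ has a pole whose order is the multiplicity of the zero (Appendix B). Since $\Phi f$ is holomorphic, $\Phi$ vanishes there. On $v^\perp$ modulo $e$, the operator $J$ acts as $-y$. Hence $h=(J\tilde e)_2=by$, and the sheet is $y=h/b$.

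These points exhaust the zeros allowed by Eq. (20). We denote them by $(\theta_n,y_n)$. Zeros of $g$ in the strip are counted with multiplicity, taking one from each pair $\theta,\ \pi/3-\theta$.

### D. Quantization condition

We can now state the main result.

**A regular $\kappa$ satisfying Eq. (6) is the trimer binding momentum if and only if**

$$
\boxed{\;Z(\kappa)\equiv\frac1{2\pi}\int_0^\infty du\left[\frac wy\,\ln\frac{h+by}{h-by}\right]_{\theta=iu}+\sum_nz(\theta_n,y_n)=0\pmod\Lambda.\;}\tag{21}
$$

The logarithm is continuous and vanishes at $u=0$. The integrand is even in $y$, so the choice of square root in Eq. (14) does not matter there.

The proof is Abel's theorem for a function with a jump [18]. Let $\Gamma_\pm$ be the two arcs $\theta=iu$, $0\le u<\infty$, drawn in the $z$ plane so that they end at $z=0$. With the Weierstrass functions $\zeta$ and $\sigma$ of $\Lambda$, and $z_n=z(\theta_n,y_n)$, set

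$$
\Phi_0(z)=\exp\left[\frac1{2\pi i}\sum_\pm\int_{\Gamma_\pm}dz'\,\zeta(z'-z)\ln j(z')\right]\prod_n\frac{\sigma(z-z_n)}{\sigma(z)}.\tag{22}
$$

The strip lies to the right of each arc. By the Plemelj formulas [20], $\Phi_0$ has the jump (19). It has the required zeros, and it is finite and nonzero at the starting points of the arcs, where $\ln j=0$. Near $z=0$ the exponent is a constant times $\ln z$ plus a bounded function. Thus $|\Phi_0|$ is comparable to a power of $|z|$.

For $\omega\in\Lambda$, write $\zeta(z+\omega)=\zeta(z)+\delta_\omega$. Equations (17) and (19) give

$$
\Phi_0(z+\omega)=e^{-\delta_\omega Z}\,\Phi_0(z).
$$

By Legendre's relation, $e^{\beta z}\Phi_0$ is periodic for some constant $\beta$ exactly when $Z\in\Lambda$.

Suppose that $\kappa$ is the trimer momentum. Then $\Phi/\Phi_0$ is meromorphic, with zeros or poles only at lattice points. Its logarithmic derivative is elliptic with at most one simple pole per cell, so it is constant. Hence $\Phi\propto e^{\beta z}\Phi_0$, and $Z\in\Lambda$.

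Conversely, suppose that $Z\in\Lambda$. Take the periodic function $\Phi=e^{\beta z}\Phi_0$ and define $F$ by Eq. (18). Appendix C constructs from $F$ a normalizable eigenfunction with energy $-\kappa^2/m$. By Sec. III B it is the trimer. This completes the proof and also gives the wave function.

### E. Behavior near $\eta=1$

We first show that the regularity assumption excludes only isolated values of $\eta$. Set $s=1$ and $p=1+x$. By Sec. III A, the trimer has $K=3+2x+O(x^2)$. Using $W_0-w_\gamma^2=(K-3\gamma^2)^2(4K-3\gamma^2)/27$, we find to leading order

$$
\begin{aligned}
&W_0\simeq4,\qquad W_0-w_s^2\simeq\tfrac43x^2,\qquad W_0-w_p^2\simeq\tfrac{16}3x^2,\\
&\Delta\simeq-4x,\qquad(W_\pm-W_0)^2\simeq-16x^3,\qquad g|_{\theta=0}\simeq2-2\sqrt3.
\end{aligned}
$$

The trimer momentum is therefore regular for small $x\ne0$. Irregularity is the vanishing of a polynomial in $\kappa$ and $p$, and $\kappa$ is analytic in $p$. It can thus occur only at isolated $\eta$, where $\mathcal R^{(3)}$ follows by continuity.

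The first identity in Eq. (12) also gives the curvature at $\eta=1$. Let $d=F_1-F_2$ and $\bar d(\theta)=d(\pi/3-\theta)=F_2-F_3$. That identity reads

$$
(s-p)F_2=(a+p)\,d-(b+p)\,\bar d.\tag{23}
$$

By Eqs. (7) and (8), $F_1+F_2$ vanishes at $\alpha_s$ and $F_3$ vanishes at $\alpha_p$. At both points,

$$
\bar d=\frac{\sqrt3\,\kappa\cos\theta+p}{2(s+p)}\,d.\tag{24}
$$

Since $d=0$ at $p=s$, the quotient $d/(s-p)$ is analytic near $p=s$, $\theta=\pi/6$. It is nonzero at that point. Otherwise Eq. (24) would make its $\theta$ derivative vanish as well, and Eq. (23) would give $F_2$ a double zero. For McGuire's state this zero is simple, by Eq. (8).

Choose units with $\kappa=2$ and write $\theta=\pi/6+\xi/\sqrt3$. At $\theta=\alpha_\gamma$ we have $\gamma=1+\xi_\gamma-\xi_\gamma^2/6+\cdots$, and Sec. III A gives $\xi_p=-2\xi_s+O(\xi_s^2)$. For $L=\ln(\bar d/d)$, Eq. (24) yields

$$
L(\xi_s)=-\frac{3\xi_s+\xi_p}4-\frac{\xi_s^2}{32}+O(\xi_s^3),\qquad L(\xi_p)=-\frac{\xi_s+\xi_p}2-\frac{\xi_s^2}8+O(\xi_s^3).
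$$

Because $L$ is odd in $\xi$, we have $\xi_pL(\xi_s)-\xi_sL(\xi_p)=O(\xi_s^4)$. This forces $\xi_p+2\xi_s=-\xi_s^2/4+O(\xi_s^3)$, or equivalently

$$
\frac{E^{(\uparrow\uparrow\downarrow)}}{E^{(\uparrow\downarrow)}}=4+\frac83x+\frac{22}{27}x^2+O(x^3),\qquad x=\sqrt\eta-1.\tag{25}
$$

### F. Comparison with lattice data

Reference [8] tabulates $\eta=1/4$, so we take $s=1$ and $p=1/2$. At $\kappa^2=2.8644$, the zeros of $g$ in the strip are $c=1.75435$ and $1.99406$. Table I lists the two terms of Eq. (21). The first row was evaluated by hand, using Landen's transformation and the trapezoidal rule, and the second by linearizing about the first. These values are a check and play no role in the proof.

| $\kappa^2$ | Integral | Sum over points | Total |
|---|---|---|---|
| 2.8644 | 0.15669 | −0.15593 | +0.00076 |
| 2.8636 | 0.15671 | −0.15675 | −0.00004 |

*Table I. The terms of Eq. (21) at $\eta=1/4$, reduced modulo $\Lambda$ and multiplied by $6\sqrt\Delta$.*

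The root is $\mathcal R^{(3)}(1/4)\simeq2.8636$, slightly below the fitted values $2.8646(3)$ and $2.8643(2)$ of Ref. [8]. The raw lattice data support it. A cubic extrapolation through the tabulated values at spacings $0.10625/2^n$ fm, $n=0,\dots,3$, gives $2.86366$ for Set I and $2.86365$ for Set II.

## V. Conclusion

Our main result is Eq. (21), which determines the universal function $\mathcal R^{(3)}(\eta)$ without any extrapolation. It extends the exact solutions at $\eta=0$ and $\eta=1$ to general $\eta>0$. Equations (18), (22) and (C1) give the corresponding wave function, and Eq. (25) gives the exact expansion about the integrable point.

For all particle numbers, we have proved the universality of the continuum limit and the equality conjectured in Ref. [8] at $\eta=1$. We have not obtained $\mathcal R^{(4)}$ in closed form for $\eta\ne1$. For the tetramer, our results are the value and one-sided slopes at $\eta=1$ and the bounds of Sec. III A.

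## Appendix A: Continuum limit of the lattice energy

Label configurations $n$ by the ordered positions within each species. Hopping preserves this order, so no fermionic signs arise. Let $A(n)$ count adjacent like pairs and $D(n)$ count doubly occupied sites. There are $2M-2A(n)$ allowed hops from $n$. Hence

$$
\langle\phi|H|\phi\rangle=\epsilon\sum_{\langle nn'\rangle}|\phi(n)-\phi(n')|^2+\epsilon\sum_n\big[(V+2)A(n)+UD(n)\big]|\phi(n)|^2.\tag{A1}
$$

*Upper bound.* Take $\phi(n)=\ell^{M/2}\psi(\ell n)$, with $\psi$ smooth and compactly supported on the closed ordered region. By Eq. (2), the sums in Eq. (A1) are Riemann sums for the quadratic form of Eq. (3) on that region. Such functions are dense in the form domain, so $\limsup E_{\rm lat}\le E_B$.

*Lower bound.* Let $\phi$ be normalized and set $T=\ell^{-2}\sum|\phi(n)-\phi(n')|^2$. Replace $n_i$ by $n_i-i$ within each species, extend $\phi$ symmetrically to $\mathbb Z^M$, and divide by $(N_\uparrow!N_\downarrow!)^{1/2}$. Let $\psi$ be the multilinear interpolant of $\ell^{-M/2}\phi$. Each bond has at most $N_\uparrow!N_\downarrow!$ images, so $\int|\nabla\psi|^2\le T$.

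Along any lattice line, with $\nabla$ the finite difference,

$$
|\phi(n)|^2\le\|\phi\|\,\|\nabla\phi\|,\qquad|\phi(n+k)-\phi(n)|^2\le k\|\nabla\phi\|^2.
$$

Summing over lines gives three estimates.

- Each contact sum $\ell^{-1}\sum|\phi|^2$ is $O(\sqrt T)$.
- Shifting a contact plane by at most $M$ sites, or interpolating, changes that sum by $O(\sqrt\ell\,(1+T))$.
- The norm obeys $\|\psi\|^2=1+O(\ell(1+T))$.

The first estimate shows that $T$ stays bounded for states of bounded energy. The other two then give $\langle\phi|H|\phi\rangle\ge E_B-o(1)$.

## Appendix B: Algebraic identities

*Eigenvalues of $J$.* Let $\tilde v=-v(\theta+\pi)=(a-p,\,s+p-c,\,b-p)$. Since $a^2+b^2+c^2=2K$, we have $v\cdot\tilde v=\Delta$.

Equation (11) gives $[PR(b)]^Tv(\theta+\pi/3)=-v(\theta)$. Three such steps yield $X^T\tilde v=v$, and parity yields $X\tilde v=v$. Thus $S\tilde v=\Pi v$, and the axial vector of $X-X^T$ is parallel to $\tilde v$. The entries

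$$
X_{23}=\frac{sc(b+p)}{(a-s)(c-s)(b-p)},\qquad X_{32}=\frac s{(a-s)(b-s)}\left[\frac{b(c+p)}{c-p}+\frac{as}{c-s}\right]
$$

satisfy $\Pi(X_{23}-X_{32})=2s(p-s)w(a-p)$. Therefore, for every vector $F$,

$$
\Pi XF=SF+s(p-s)\,w\;F\times\tilde v.\tag{B1}
$$

Taking determinants gives $\det(\Pi X)=\det S+s^2(p-s)^2W\,\Pi\Delta$. On the other hand,

$$
\det[PR(x)]=\frac{(x+s)(x+p)}{(x-s)(x-p)},\qquad\prod_{x=a,b,c}(x^2-\gamma^2)=W-w_\gamma^2,
$$

so that $\det(\Pi X)=\Pi\,(W-w_s^2)(W-w_p^2)$. It follows that

$$
\det S=\Pi Q,\qquad v\cdot(\mathrm{adj}\,S)\,v=\Delta Q.\tag{B2}
$$

The operator $J$ is traceless, has image in $v^\perp$, and obeys $\mathrm{tr\,adj}\,J=v\cdot(\mathrm{adj}\,S)v$. This proves Eq. (14).

For $F\in v^\perp$ we have $e\times F=F_2v$. Equation (B2) then gives

$$
(e\cdot SF)^2-(e\cdot Se)(F\cdot SF)=y^2F_2^2,
$$

which is Eq. (20). Equation (B1) also shows that

$$
v\cdot F=0,\quad(\Pi X)F=0\quad\Longrightarrow\quad JF=-s(p-s)\Delta w\,F.\tag{B3}
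$$

*The polynomials $g$ and $h$.* Equation (15) follows from $e\cdot XF=[R(a)Pe]\cdot PR(c)P\,[R(b)F]$, Eq. (B1), and

$$
\begin{aligned}
R(a)Pe&=-(a+p)\Big(\frac s{a-s},\frac a{a-s},-\frac{b+p}{a-p}\Big),\\
R(b)e&=(b+p)\Big(\frac s{b-s},\frac b{b-s},-\frac{a+p}{b-p}\Big),\qquad
R(b)\tilde e=-(b+s)\Big(1,0,\frac{c+p}{b-p}\Big).
\end{aligned}
$$

*Poles of $f$.* Write $f=e'+\tau e$ with $e'=(0,1,(c+s+p)/(b+p))$. Then

$$
(e\cdot Se)\,\tau^2+2(e\cdot Se')\,\tau+e'\cdot Se'=0.
$$

The discriminant $4y^2$ has only simple zeros in $\theta$, so the three coefficients have no common zero. The pole orders of the two roots therefore add up to the order of $g$. If $y\ne0$, only one root is singular. At a branch point, the pole order in the local coordinate $y$ equals the multiplicity of the zero of $g$ in $\theta$.

The fixed point $\theta=\pi/6$ is not a zero of $g$. There $e$ is $S$-orthogonal to the $P$-even vector of $v^\perp$, so $g=0$ would force $Q(W_0)=0$.

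*Positivity of $Q$.* Regularity gives $Q(0)>0$. Equation (6) implies $3\Delta\ge(s-p)(5s+7p)$. For $p\le s$ we thus have $\Delta\ge0$, and $Q>0$ for $W<0$. For $p>s$, put $k=K-p^2$, which is nonzero by regularity. Then

$$
\begin{aligned}
Q&=(W-w_sw_p)^2-(p-s)^2k(k-2sp)\,W\\
&=(W+w_sw_p)^2-k\big[(p+s)^2k+2sp(p-s)(p+3s)\big]W.
\end{aligned}
$$

For $W<0$, the first form is positive if $k<0$ and the second is positive if $k>0$.

## Appendix C: Reconstruction of the wave function

Assume Eq. (21), and define $\Phi$ and $F$ as in Sec. IV D. The zeros of $\Phi$ cancel the poles of $f$, so $F$ is holomorphic in the strip, including at the branch points. It satisfies Eq. (9), because $\Phi$ has the jump (19) and $f(\pi/3-\theta,-y)=Pf(\theta,y)$. We continue it using Eq. (10).

*Absence of poles.* Choose $0<\delta<\pi/2-\max\alpha_\gamma$. For $0\le\mathrm{Re}\,\theta\le5\pi/6+\delta$, poles of $F$ can occur only at $\alpha_\gamma+\pi/3$.

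By regularity, exactly one of the three factors of $X$ is singular at $\theta_\gamma$. Its residue has rank one, and the other two factors are invertible. Hence $\Pi X$ has rank one there, and its kernel meets $v^\perp$. By Eq. (B3), the intersection is the eigenline of $J$ with the simple eigenvalue $-s(p-s)\Delta w$.

The prescribed zero of $\Phi$ places $F(\theta_\gamma)$ on this line, so the pole is absent. By parity, $F$ is holomorphic for $-\pi/2-\delta\le\mathrm{Re}\,\theta\le5\pi/6+\delta$.

*Behavior at infinity.* The quantity $I=F\cdot XF$ is invariant under both reflections. By Eq. (20), it is an entire function of $W$ with no zeros and at most power growth. It is therefore a nonzero constant.

The moduli $|\Phi(\theta,\pm y)|$ are comparable at large $|u|$, so Eq. (20) gives $\Phi=O(e^{7|u|})$. Since $|y|$ grows as $e^{6|u|}$ and $f$ is bounded, $F=O(e^{|u|})$.

To improve this bound, let $q=e^{2i\theta}$. An upper half-strip of width $\pi$ becomes a slit disc on which $F=O(|q|^{-1/2})$. Since $X=1+O(|q|^{1/2})$, the jump $(X-1)F$ across the slit is bounded. Its Cauchy integral is $O(|\ln q|)$, uniformly because the slit can be rotated. The difference between $F$ and this integral is single valued and $O(|q|^{-1/2})$, so it is regular at $q=0$.

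Thus $F=O(|\ln q|)$, and the jump is $O(|q|^{1/2}|\ln q|)$. Repeating the argument gives $F=F_\infty+O(e^{-u/2})$. Equation (10) forces $F_\infty\propto(1,1,1)$, and $F_\infty\cdot F_\infty=I\ne0$. By parity, $F\to-F_\infty$ as $u\to-\infty$.

*Inversion.* Define

$$
\Psi(r,\varphi)=\frac1{4\pi i}\int_{\mathrm{Re}\,t=\pi/2+\delta}dt\;e^{\kappa r\cos t}\big[F(\varphi+t)-F(\varphi-t)\big].\tag{C1}
$$

This superposition of plane waves solves $\nabla^2\Psi=\kappa^2\Psi$, decays exponentially, and has even parity. The derivative $\partial_n\Psi$ is obtained by replacing the bracket with $\kappa\sin t\,[F(\varphi+t)+F(\varphi-t)]$. With Eq. (9), the integrand of each condition in Eq. (7) then vanishes identically.

In the integrals for $\nabla\Psi$, the factor multiplying the exponential is a constant times $\sin t$, plus $O(e^{|\mathrm{Im}\,t|/2})$. The $\sin t$ term integrates to zero, so $\nabla\Psi=O(r^{-1/2})$ as $r\to0$. Hence $\Psi$ has finite kinetic energy. A point has zero capacity in two dimensions, so $\Psi$ is a weak solution at the origin as well.

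Finally, Eq. (C1) is the inverse Laplace transform, in the variable $\kappa\cos t$, of $[F(\varphi+t)-F(\varphi-t)]/(2\kappa\sin t)$. This function is nonzero because $F_\infty\ne0$. Therefore $\Psi$ is a bound state with energy $-\kappa^2/m$.
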